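\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[text={5.5in,9.5in},centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\I}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\title[A short proof of on-off intermittency]{A short proof of on-off intermittency for chaotic walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Homburg and Rabodonandrianandraina established on-off intermittency for skew products of interval maps over linearly expanding maps, when one boundary is neutral and the other is neutral or repelling. We give a short proof of their four theorems. The fiber coordinate is averaged over cylinders, and two explicit convex functions turn the averaged walk into submartingales. The theorems then follow from textbook facts on martingales. The proof applies, for every degree of the base map, to all smooth displacement functions of mean zero that are not coboundaries.
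\end{abstract}

\maketitle

\section{Introduction}

This paper concerns skew product systems
\[
\hat G(y,x)=(E_m(y),\hat g_y(x))
\]
on $\I\times[0,1]$. The base is $\I=[0,1]$ with Lebesgue measure, $m\ge2$ is an integer, and $E_m(y)=my-\lfloor my\rfloor$ for $y<1$. We put $E_m(1)=1$; the value at this one point has no effect on the results. The fiber maps $\hat g_y$ are increasing and fix $0$ and $1$. With $h(x)=e^x/(1+e^x)$, the maps
\[
g_y=h^{-1}\circ\hat g_y\circ h
\]
generate a walk on the real line. In the simplest case $g_y(x)=x+\xi(y)$, and the displacement after $n$ steps is
\[
S_n(y)=\sum_{i=0}^{n-1}\xi(E_m^i(y)).
\]
If $\xi$ has mean zero, one expects the walk to return again and again, but with zero frequency. On the interval this means long stays near the boundary, interrupted by bursts.

Such behavior is known as on-off intermittency \cite{PST}, and its study through chaotic walks was proposed in \cite{HPH}. For independently chosen interval diffeomorphisms it is proved in \cite{GH}; see also \cite[Section~6]{BM}. Walks on $\mathbb{Z}$ driven by expanding maps are the subject of \cite{MS}. Homburg and Rabodonandrianandraina \cite{HR} treated nonlinear fiber maps driven by $E_m$, and it is their theorems that we reprove. Among later papers, \cite{BC} shows that the interior is visited with zero frequency for systems conjugate to translations $x\mapsto x+\xi$, with $\xi$ not a coboundary. In \cite{GHL}, submartingales are used to obtain intermittency of the two-point motion of circle maps with independent noise.

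\subsection{The class of skew product systems}

Throughout, $\xi:\I\to\R$ is a smooth function with
\begin{equation}\label{e:mean}
\int_\I\xi(y)\,dy=0.
\end{equation}
For our purposes smooth can be read as $C^2$. The following class is the one studied in \cite{HR}.

\begin{definition}
A system $\hat G$ belongs to $\hat{\mathcal S}^m_{r_0}$ if its fiber maps are strictly increasing and
\[
\hat g_y(x)=\frac{e^{\xi(y)}x}{1+(e^{\xi(y)}-1)x}+r(y,x),
\]
where $r$ is smooth on $\I\times[0,1]$ and
\begin{enumerate}
\item $|r(y,x)|\le C\min\{x^2,1-x\}$ for some $C>0$;
\item $|r|$, $|\partial_xr|$ and $|\partial_yr|$ are at most $r_0$.
\end{enumerate}
\end{definition}

Iterates are denoted $\hat g^n_y=\hat g_{E_m^{n-1}(y)}\circ\cdots\circ\hat g_y$, and likewise $g^n_y$. The fiber Lyapunov exponents at the two boundaries are
\[
L_0=\int_\I\ln\hat g_y'(0)\,dy,\qquad L_1=\int_\I\ln\hat g_y'(1)\,dy.
\]
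By \eqref{e:mean}, every system in the class has $L_0=0$.

\subsection{Monotone displacement functions}

For $m=2$, the next three results are Theorems~1.1--1.3 of \cite{HR}. In each of them $\xi$ is strictly monotone, $r_0$ is sufficiently small in terms of $\xi$, and $\hat G\in\hat{\mathcal S}^m_{r_0}$.

\begin{theorem}\label{t:escape}
For $0<x<p<1$, the escape time $T(y)=\min\{n>0\;;\;\hat g^n_y(x)>p\}$ is finite almost everywhere, and $\int_\I T(y)\,dy=\infty$.
\end{theorem}

\begin{theorem}\label{t:repelling}
Suppose $L_1>0$. Let $x\in(0,1)$ and $U=[\epsilon,1]$ with $0<\epsilon<1$. For almost every $y$, the sequence $\hat g^i_y(x)$ visits $U$ infinitely often, and
\begin{equation}\label{e:density}
\lim_{n\to\infty}\frac1n\sum_{i=0}^{n-1}\one_U(\hat g^i_y(x))=0.
\end{equation}
\end{theorem}

\begin{theorem}\label{t:neutral}
Suppose $L_1=0$. Let $x\in(0,1)$ and $U=[\epsilon,1-\epsilon]$ with $\epsilon>0$ small. For almost every $y$, the sequence $\hat g^i_y(x)$ visits $U$ infinitely often, and \eqref{e:density} holds.
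\end{theorem}

\subsection{General displacement functions}

Call $\xi$ a coboundary for $E_m$ if $\xi=u-u\circ E_m$ almost everywhere, for some bounded measurable $u$. Case~(1) of the following result contains Theorem~1.4 of \cite{HR}. Case~(2) goes beyond that paper.

\begin{theorem}\label{t:general}
Instead of monotonicity, assume one of the following:
\begin{enumerate}
\item $\xi$ is not identically zero, and $m$ is sufficiently large;
\item $m\ge2$ is arbitrary, and $\xi$ is not a coboundary for $E_m$.
\end{enumerate}
Then, for small $r_0$, the conclusions of Theorems~\ref{t:escape}--\ref{t:neutral} hold for $\hat G\in\hat{\mathcal S}^m_{r_0}$.
\end{theorem}

\begin{remark}
Coboundaries have to be excluded. For a coboundary and $r=0$, almost every walk stays within a fixed distance of its starting point, so that Theorems~\ref{t:escape} and~\ref{t:neutral} fail. The proofs also give a rate: the sum in \eqref{e:density} is almost surely $O(\sqrt{n\ln n})$.
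\end{remark}

\subsection{Methodology}

In \cite{HR} the steps of the walk are discretized on a sequence of ever finer Markov partitions. For each partition a Poisson equation is solved, and escape times are estimated with control on their dependence on the partition. Frequencies of visits are then obtained from a decomposition into excursions.

We approximate the position instead of the steps. The position at time $n$ differs by a bounded amount from its conditional expectation given the first $n$ digits of $y$. Taking this conditional expectation creates no additional drift, so there is no Poisson equation to solve and no limit to take. Sampled at multiples of a fixed time, the averaged walk has drift $O(e^z)$ at the point $z$, and moves a unit in either direction with probability bounded below. This makes
\[
V_\pm(z)=\pm\int_0^z\exp(\pm\lambda e^s)\,ds
\]
submartingales along the walk, on the whole line, if $\lambda$ is large. The function $V_+$ gives recurrence. The function $V_-$ gives both the infinite mean escape time and the zero frequency of visits.

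Several ingredients are borrowed. From \cite{HR} we take the passage to the real line, the cone condition behind \eqref{e:osc}, and the use of fixed points of $E_m$ to steer the walk. That paper also applies optional stopping to its approximating walks. Conditioning on finitely many digits is a familiar device for limit theorems, see \cite{PS}. The use of test functions for walks with asymptotically zero drift is due to Lamperti \cite{L1,L2}, see also \cite{MPW}. Up to sign, $V_\pm$ are scale functions of diffusions with exponential drift, and Lemma~\ref{l:count} imitates the way Tanaka's formula bounds local time.

Besides the Borel--Cantelli lemmas, we rely on three standard facts, see \cite{W,Az}.
\begin{enumerate}
\item[(M1)] A submartingale that is bounded above by a constant converges almost surely to a finite limit.
\item[(M2)] If $u_k$ is a submartingale with uniformly bounded increments and $\tau$ is a stopping time with finite mean, then $\E(u_\tau)\ge\E(u_0)$.
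\item[(M3)] If $M_k$ is a martingale with $M_0=0$ and increments bounded by $c$, then $|M_k|\ge t$ has probability at most $2e^{-t^2/(2kc^2)}$ for $t>0$. Hence $M_k=O(\sqrt{k\ln k})$ almost surely.
\end{enumerate}

\section{Approximation by conditional expectations}\label{s:approx}

The various hypotheses on $\xi$ and $m$ enter only through one property: there are $\delta>0$ and points $y_+,y_-\in\I$ with
\begin{equation}\label{e:H}
\pm S_n(y_\pm)\ge3\delta n\qquad\text{for all }n\ge0.
\end{equation}
This holds whenever $\xi$ takes both signs on the fixed points $j/(m-1)$, $0\le j\le m-1$, of $E_m$. By \eqref{e:mean}, a strictly monotone $\xi$ has opposite signs at $0$ and $1$. Any $\xi\not\equiv0$ is positive on one interval and negative on another, and for large $m$ both intervals contain fixed points. This covers all cases in \cite{HR}. For case~(2) of Theorem~\ref{t:general}, see Appendix~\ref{a:general}.

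It thus suffices to prove Theorems~\ref{t:escape}--\ref{t:neutral} with \eqref{e:H} in place of monotonicity. We first compute the fiber maps on the line.

\begin{lemma}\label{l:line}
Write $g_y(x)=x+\xi(y)+R(y,x)$. If $r_0$ is small in terms of $\xi$ and $\delta$, then $|R|\le\delta$ and $|\partial_xR|\le\frac12$. Further, there is a constant $C$, depending on $\hat G$, that bounds $|g_y(x)-x|$ and $|\partial_yg_y(x)|$ and satisfies
\begin{equation}\label{e:ends}
|g_y(x)-x-\xi(y)|\le Ce^x,\qquad |g_y(x)-x+\ln\hat g_y'(1)|\le Ce^{-x}.
\end{equation}
\end{lemma}

\begin{proof}
Put $v=h(x)$, $a=e^{\xi(y)}$ and $b=1+(a-1)v$. As $r(y,v)$ vanishes at $v=0$ and $v=1$, the quotients $\rho_0=r/v$ and $\rho_1=r/(1-v)$ are $C^1$ on $\I\times[0,1]$ and bounded by $r_0$. From $\hat g_y(v)=av/b+r$ and $1-\hat g_y(v)=(1-v)/b-r$ we get
\[
R=\ln(1+b\rho_0/a)-\ln(1-b\rho_1).
\]
Now $\partial_x=v(1-v)\partial_v$, while $v\,\partial_v\rho_0=\partial_vr-\rho_0$ and $(1-v)\,\partial_v\rho_1=\partial_vr+\rho_1$. So $R$ and $\partial_xR$ are $O(r_0)$, with constants depending only on $\xi$.

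As a function of $(y,v)$, the step $\xi+R$ is $C^1$ on the closed square. It equals $\xi(y)$ at $v=0$, and $-\ln(1/a+\partial_vr(y,1))=-\ln\hat g_y'(1)$ at $v=1$. The other claims follow, because $v\le e^x$ and $1-v\le e^{-x}$.
\end{proof}

Fix such an $r_0$, a system $\hat G$ and a point $x_0\in\R$. We regard $y_n=E_m^n(y)$ and $x_n=g^n_y(x_0)$ as random variables on $\I$. The cylinders of rank $n$ are the intervals $[im^{-n},(i+1)m^{-n})$, $0\le i<m^n$, with the point $1$ added to the last one. If $y,y'$ lie in one cylinder of rank $n$, then
\begin{equation}\label{e:dist}
|S_i(y)-S_i(y')|\le\|\xi'\|_\infty\,m^{i-n}\le\|\xi'\|_\infty\,\frac in\qquad(1\le i\le n).
\end{equation}

Choose an integer $N$ with $N\delta\ge\max\{\|\xi'\|_\infty,4C+1\}$, and let $\F_k$ be the $\sigma$-algebra generated by the cylinders of rank $kN$. Let $A_k^\pm\in\F_{k+1}$ be the event that $y_{kN}$ lies in the same cylinder of rank $N$ as $y_\pm$. It is independent of $\F_k$ and has probability $q=m^{-N}$. By \eqref{e:H}, \eqref{e:dist} and $|R|\le\delta$,
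\begin{equation}\label{e:steer}
\pm(x_{kN+i}-x_{kN})\ge\delta i\qquad\text{on }A_k^\pm,\quad 0\le i\le N.
\end{equation}
The averaged walk and its increments are
\[
z_k=\E(x_{kN}\mid\F_k),\qquad\Delta_k=z_{k+1}-z_k.
\]
Each $z_k$ takes finitely many values, and $z_0=x_0$.

\begin{lemma}\label{l:z}
There is a constant $K$ such that, for all $k\ge0$,
\begin{enumerate}
\item[(a)] $|\Delta_k|\le K$, and $|x_n-z_k|\le K$ for $kN\le n\le(k+1)N$;
\item[(b)] $\pm\Delta_k\ge1$ on $A_k^\pm$;
\item[(c)] $|\E(\Delta_k\mid\F_k)|\le Ke^{z_k}$;
\item[(d)] $|\E(\Delta_k\mid\F_k)+NL_1|\le Ke^{-z_k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a cylinder of rank $n$, the positions $x_0,\dots,x_n$ are $C^1$ functions of $y$. Their derivatives satisfy $x_0'=0$ and $|x_{j+1}'|\le\frac32|x_j'|+Cm^j$, so $|x_j'|\le2Cm^j$ by induction. Thus $x_n$ varies by at most $2C$ on the cylinder, and
\begin{equation}\label{e:osc}
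|x_{kN}-z_k|\le2C.
\end{equation}
This gives (a) with the constant $D=(N+4)C$. With \eqref{e:steer} it gives (b), since $N\delta-4C\ge1$.

By the tower property,
\[
\E(\Delta_k\mid\F_k)=\E(x_{(k+1)N}-x_{kN}\mid\F_k)=\sum_{n=kN}^{(k+1)N-1}\E\big(g_{y_n}(x_n)-x_n\mid\F_k\big).
\]
For $n\ge kN$ the point $y_n$ is uniformly distributed and independent of $\F_k$. So $\xi(y_n)$ has conditional mean $0$, and $\ln\hat g'_{y_n}(1)$ has conditional mean $L_1$. Now \eqref{e:ends} yields (c) and (d), with $K=\max\{D,NCe^D\}$.
\end{proof}

For a function $\phi$ on $\R$, define its drift
\[
d_k\phi=\E(\phi(z_{k+1})\mid\F_k)-\phi(z_k).
\]

\begin{lemma}\label{l:V}
Let $\lambda=2e(K+1)/q$ and $V_\pm(z)=\pm\int_0^z\exp(\pm\lambda e^s)\,ds$. Then
\[
d_kV_\pm\ge e^{z_k}|V_\pm'(z_k)|>0.
\]
\end{lemma}

\begin{proof}
Fix the sign and write $V=V_\pm$. Then $V''(z)=\lambda e^z|V'(z)|$, so $V$ is convex. For given $z$, the remainder $\rho(t)=V(z+t)-V(z)-V'(z)t$ is therefore nonnegative, and at least $\rho(\pm1)$ when $\pm t\ge1$. Since $|V'|$ increases on the way from $z$ to $z\pm1$, Taylor's formula gives, for some $s$ between these points,
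\[
\rho(\pm1)=\tfrac12V''(s)\ge\tfrac12\lambda e^{z-1}|V'(z)|.
\]
Take $z=z_k$ and $t=\Delta_k$. By (b) and (c) of Lemma~\ref{l:z},
\[
d_kV\ge V'(z_k)\,\E(\Delta_k\mid\F_k)+q\,\rho(\pm1)\ge\Big(-K+\frac{q\lambda}{2e}\Big)e^{z_k}|V'(z_k)|.\qedhere
\]
\end{proof}

We will also use that $V_+'\ge1$ and $-1\le V_-'<0$.

\section{Average escape times}

Theorem~\ref{t:escape} follows from the two propositions below, applied with $x_0=h^{-1}(x)$ and $B=h^{-1}(p)$.

\begin{proposition}\label{p:sup}
Almost surely $\sup_nx_n=\infty$. If $L_1=0$, then also $\inf_nx_n=-\infty$ almost surely.
\end{proposition}

\begin{proof}
Let $B>z_0$ be an integer and $\tau=\min\{k\;;\;z_k>B\}$. The submartingale $V_+(z_{k\wedge\tau})$ is bounded above by $V_+(B+K)$, so it converges almost surely by (M1). On the other hand, infinitely many of the independent events $A_k^+$ occur almost surely, and $V_+(z_{k+1})-V_+(z_k)\ge1$ on $A_k^+$. Hence $\tau<\infty$ almost surely. As $B$ is arbitrary, $\sup_kz_k=\infty$, and Lemma~\ref{l:z}(a) gives the first claim.

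This argument and Lemma~\ref{l:V} use only (a), (b) and (c) of Lemma~\ref{l:z}. If $L_1=0$, then by (d) these also hold for $-x_n$ and $-z_k$, with $A_k^+$ and $A_k^-$ interchanged. This gives the second claim.
\end{proof}

\begin{proposition}
Let $B\ge x_0$ and $T=\min\{n>0\;;\;x_n>B\}$. Then $\E(T)=\infty$.
\end{proposition}

\begin{proof}
Take an integer $j>K$. The event $Q=A_0^-\cap\dots\cap A_{j-1}^-$ lies in $\F_j$ and has positive probability. On $Q$ we have $z_j\le x_0-j<B-K$, and \eqref{e:steer} gives $x_n\le x_0$ for $n\le jN$. Let
\[
\tau=\min\{k\ge j\;;\;z_k>B-K\}.
\]
By Lemma~\ref{l:z}(a), $T\ge N\tau$ on $Q$.

Suppose that $\E(T)<\infty$. Conditioned on $Q$, the time $\tau$ then has finite mean, and $V_-(z_k)$, $k\ge j$, is a submartingale with increments bounded by $K$. As $V_-$ is strictly decreasing, (M2) leads to the contradiction
\[
V_-(B-K)<\E(V_-(z_j)\mid Q)\le\E(V_-(z_\tau)\mid Q)\le V_-(B-K).\qedhere
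\]
\end{proof}

\section{Frequency of visits: two neutral boundaries}

The next lemma counts visits to a set by adding up the drift they produce.

\begin{lemma}\label{l:count}
Let $W\subset\R$ be an interval and let $\phi:\R\to\R$ be Lipschitz and bounded above on $W$. Suppose that $d_k\phi\ge c\,\one_W(z_k)$ for some $c>0$ and all $k$. Then almost surely
\[
\#\{k\le n\;;\;z_k\in W\}=O(\sqrt{n\ln n}).
\]
\end{lemma}

\begin{proof}
The martingale $M_k=\phi(z_k)-\phi(z_0)-\sum_{i<k}d_i\phi$ has uniformly bounded increments. If $j$ is the last time up to $n$ with $z_j\in W$, then
\[
c\,\big(\#\{k\le n\;;\;z_k\in W\}-1\big)\le\sum_{i<j}d_i\phi\le\sup_W\phi-\phi(z_0)+\max_{k\le n}|M_k|.
\]
Now apply (M3).
\end{proof}

By Lemma~\ref{l:V}, for each $L>0$ there is $c_L>0$ with
\begin{equation}\label{e:cL}
d_kV_-\ge c_L\one_{[-L,L]}(z_k)\qquad\text{for all }k.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:neutral}]
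For small $\epsilon$, the compact interval $h^{-1}(U)$ is longer than the bound $\|\xi\|_\infty+\delta$ on the steps. By Proposition~\ref{p:sup}, the walk $x_n$ almost surely crosses it, and hence visits it, infinitely often.

Choose $L$ so that $W=[-L,L]$ contains the closed $K$-neighborhood of $h^{-1}(U)$. By Lemma~\ref{l:z}(a),
\begin{equation}\label{e:compare}
\#\{i<n\;;\;x_i\in h^{-1}(U)\}\le N\,\#\{k\le n\;;\;z_k\in W\}.
\end{equation}
By \eqref{e:cL}, Lemma~\ref{l:count} applies with $\phi=V_-$, and \eqref{e:density} follows.
\end{proof}

\section{Frequency of visits: a neutral and a repelling boundary}

When $L_1>0$ we add a term to $V_-$ that detects the negative drift near $+\infty$.

\begin{proof}[Proof of Theorem~\ref{t:repelling}]
The half-line $h^{-1}(U)$ is almost surely visited infinitely often, by Proposition~\ref{p:sup}. Put $c=NL_1/2$. Take $L\ge K$ so large that $Ke^{-L}\le c$ and that $W=[-L,\infty)$ contains the closed $K$-neighborhood of $h^{-1}(U)$. Then \eqref{e:compare} holds again. For $\psi(z)=-\max\{z,0\}$, parts (a) and (d) of Lemma~\ref{l:z} give
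\[
d_k\psi\ge
\begin{cases}
0,&z_k<-L,\\
-K,&|z_k|\le L,\\
c,&z_k>L.
\end{cases}
\]
By \eqref{e:cL}, the function
\[
\phi=\psi+\frac{K+c}{c_L}\,V_-
\]
satisfies $d_k\phi\ge c\,\one_W(z_k)$. It is Lipschitz and decreasing, hence bounded above on $W$. So Lemma~\ref{l:count} yields \eqref{e:density}.
\end{proof}

As only \eqref{e:mean} and \eqref{e:H} were assumed of the smooth function $\xi$, case~(1) of Theorem~\ref{t:general} is proved as well. This completes the proof of the four theorems of \cite{HR}.

\appendix

\section{Displacement functions that are not coboundaries}\label{a:general}

Case~(2) of Theorem~\ref{t:general} follows from the next lemma. Its proof uses standard arguments from Liv\v{s}ic theory and ergodic optimization.

\begin{lemma}
If $\xi$ is not a coboundary for $E_m$, then \eqref{e:H} holds.
\end{lemma}

\begin{proof}
Suppose that $u=\sup_{n\ge0}S_n$ is bounded. We have $u\ge\xi+u\circ E_m$, and both sides have the same integral by \eqref{e:mean}. They then agree almost everywhere, so that $\xi$ is a coboundary, contrary to assumption.

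Hence $S_p(y)>\|\xi'\|_\infty$ for some $p\ge1$ and some $y$. The cylinder of rank $p$ that contains $y$, with left endpoint $im^{-p}$ say, contains the fixed point $w=i/(m^p-1)$ of $E_m^p$. By \eqref{e:dist}, $a_+=S_p(w)/p$ is positive. The sequence $S_n(w)-a_+n$ is periodic, so it attains its minimum at some $n=j$. For $y_+=E_m^j(w)$ we obtain
\[
S_n(y_+)=S_{n+j}(w)-S_j(w)\ge a_+n\qquad(n\ge0).
\]
The same argument for $-\xi$ provides $y_-$ and $a_->0$. Take $\delta=\frac13\min\{a_+,a_-\}$.
\end{proof}

\end{document}
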